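\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GP}{\mathrm{GP}}
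\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short derivation of the 3D quintic Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Triay and Visconti: in a Bose gas with three-body interactions in the Gross--Pitaevskii regime, condensation propagates along the quintic Gross--Pitaevskii equation with rate $N^{-1/2}$. We truncate the energy and dominate the truncated wavefunction pointwise by a regular function. The multi-scale localisation and the cubic transformation of the original proof are then unnecessary, and the potential need not be positive near the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

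Triay and Visconti \cite{TV} recently derived the quintic Gross--Pitaevskii equation from the dynamics of $N$ bosons with three-body interactions. The purpose of this paper is to prove their theorem by a shorter and more elementary argument, with the same rate and the same dependence on time and on the initial data.

For two-body interactions, the Gross--Pitaevskii dynamics was first derived by Erd\H{o}s, Schlein and Yau \cite{ESY}. Quantitative versions are due to Pickl \cite{Pickl15}, to Benedikter, de Oliveira and Schlein \cite{BOS}, and to Brennecke and Schlein \cite{BS}. Building on work of Brooks \cite{Brooks1}, Brennecke and Kroschinsky \cite{BK} replaced the Bogoliubov transformations of \cite{BOS,BS} by explicit corrections of the observables; see \cite{LT} for a recent application to anyons. For three-body interactions, less singular scalings were treated in \cite{CP,CH,NS}, and the stationary problem in the Gross--Pitaevskii regime in \cite{NRT,Brooks2}.

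\subsection{The model}

Let $\mfH^N$ be the symmetric subspace of $L^2(\R^{3N})$ and consider
\begin{equation*}
H_N=\sum_{i=1}^N-\Delta_i+\sum_{i<j<k}V_N(x_i,x_j,x_k),\qquad V_N(x,y,z)=NV\big(N^{1/2}(x-y,x-z)\big).
\end{equation*}
The scattering hypervolume of $V\geq0$ is $b=b(V)=\int_{\R^6}Vf$, where $f$ tends to $1$ at infinity and solves
\begin{equation*}
(-\Delta_x-\Delta_y-\Delta_z)f(x-y,x-z)+(Vf)(x-y,x-z)=0.
\end{equation*}
The effective energy and the effective equation are
\begin{equation}\label{eq:GP}
\cE^\GP[\vp]=\int_{\R^3}|\nabla\vp|^2+\frac b6\int_{\R^3}|\vp|^6,\qquad
\ui\partial_t\vp_t=\Big(-\Delta+\frac b2|\vp_t|^4-\mu_t\Big)\vp_t.
\end{equation}
The number $\mu_t=\frac b3\int|\vp_t|^6$ only affects the phase of $\vp_t$.

To our knowledge, \cite{TV} contains the only previous derivation of the time-dependent equation \eqref{eq:GP} in this regime. Its main obstacle is that a triple containing a condensate particle produces a singular interaction between the other two particles. In \cite{TV}, this interaction and related three-, four- and five-body terms are controlled by a multi-scale localisation that exploits the repulsion; see also \cite{TV2}. The resulting inequalities are conjugated by a cubic transformation on Fock space, and then applied term by term to the generator of the fluctuations and its commutators.

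We instead discard the part of the initial state with energy above $EN$, for a large constant $E$. What remains is at all times bounded pointwise by a function with mixed Sobolev regularity (Lemma~\ref{lem:majorant}). As a result, most error terms are of order $N^{-1/2}$ for reasons of size alone. The effective two-body interaction is handled by a one-body inequality in which all other particles are frozen (Section~\ref{sec:two-body}). Only two observables have to be differentiated in time: a one-body operator of rank at most two and a three-body operator of rank one.

\subsection{Main result}

\begin{assumption}\label{ass}
The potential $V\in L^2(\R^6)$ is nonnegative and compactly supported, the function $V(x_1-x_2,x_1-x_3)$ is symmetric in $(x_1,x_2,x_3)$, and $x\mapsto\int_{\R^3}V(x,y)\dd y$ is bounded.
\end{assumption}

In particular $H_N$ is essentially self-adjoint on $C_c^\infty$ \cite[Theorem X.28]{RS}.

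\begin{theorem}\label{th:main}
Suppose that Assumption~\ref{ass} holds, and that $\Psi_{N,0}\in\mfH^N$ and $\vp_0\in H^6(\R^3)$ are normalised in $L^2$. Write $\gamma^{(1)}_{N,t}$ for the one-particle reduced density matrix of $e^{-\ui tH_N}\Psi_{N,0}$ and $\vp_t$ for the solution of \eqref{eq:GP}. Set
\begin{equation*}
\eps_{1,N}=\tr\big|\gamma^{(1)}_{N,0}-|\vp_0\ra\la\vp_0|\big|,\qquad
\eps_{2,N}=\big|N^{-1}\la\Psi_{N,0},H_N\Psi_{N,0}\ra-\cE^\GP[\vp_0]\big|.
\end{equation*}
There are $C,c>0$, depending only on $V$ and $\|\vp_0\|_{H^6}$, such that
\begin{equation}\label{eq:main}
1-\la\vp_t,\gamma^{(1)}_{N,t}\vp_t\ra\leq C\big(\eps_{1,N}+\eps_{2,N}+N^{-1/2}\big)e^{c|t|}\qquad\text{for all }t\in\R.
\end{equation}
\end{theorem}

We add three comments.
\begin{enumerate}
\item Theorem~\ref{th:main} contains \cite[Theorem 1.2]{TV}. There, $V$ is dominated by a radial decreasing function in $L^s(\R^6)$ with $s>2$. This gives $V(\bx)\leq C|\bx|^{-6/s}$ with $6/s<3$, and hence both integrability conditions in Assumption~\ref{ass}. The further hypothesis of \cite{TV} that $V$ has a positive lower bound near the origin is not needed.
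\item We use no result of \cite{TV}. Apart from textbook facts, the only input is the global theory of the quintic equation \cite{CKSTT}, recalled in Appendix~\ref{app}.
\item Several ideas are borrowed. Truncating the energy of the initial state goes back to \cite{ESY}. Counting excitations with projections, and correcting the count by a term containing the scattering solution, is Pickl's method \cite{Pickl11,Pickl15}. Our Gr\"onwall functional and renormalised kinetic energy are first-quantised analogues of those in \cite{BK,TV}, and the cut-off length $N^{-1/3}$ is that of \cite{TV}. Absorbing most of the interaction into one square is in the spirit of \cite{BFS}. Lieb and Seiringer \cite{LS} used domination by the free heat kernel to bound densities of ground states. Lemma~\ref{lem:crowded} uses exponential weights in the manner of Agmon and Davies \cite{Agmon,Davies}.
\end{enumerate}

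\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec:strategy} reduces Theorem~\ref{th:main} to a Gr\"onwall estimate for states of bounded energy. That estimate is proved in Section~\ref{sec:fluct}, up to two bounds on effective interactions, which are established in Section~\ref{sec:effective}.

\section{Notation, strategy and proof of Theorem~\ref{th:main}}\label{sec:strategy}

\subsection{Notation and preliminaries}

We write $H=H_N$, $T=\sum_i-\Delta_i$, $\cE=\cE^\GP[\vp_0]=\cE^\GP[\vp_t]$ and
\begin{equation*}
a=N^{-1/2},\qquad\lambda=N^{-1/3},\qquad M=\binom{N-1}2.
\end{equation*}
Note that $\lambda^2\leq\lambda^{3/2}=a\leq\lambda$. Since the left-hand side of \eqref{eq:main} is at most $1$, we may assume that $N$ exceeds a constant depending on $V$.

The argument involves a parameter $E\geq1$. Constants denoted by $C$ depend only on $V$ and $\|\vp_0\|_{H^6}$, while $C_E$ may also depend on $E$. The notation $X=O(Y)$ means $|X|\leq C_EY$.

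Scalar products are linear in the second argument. Subscripts indicate the variables on which an operator acts, and $V_I$ is the interaction of a triple $I$. Operators are also applied to non-symmetric functions. We usually omit $t$ and set
\begin{equation*}
p=|\vp\ra\la\vp|,\quad q=1-p,\quad P=p_1p_2p_3,\quad S=(E-\Delta)^{1/2},\quad\delta_r(x)=r^{-3}\1(|x|\leq r).
\end{equation*}
For functions $u$ on $\R^3$ we have the standard inequalities
\begin{equation}\label{eq:sobolev}
\|S^{-1}u\|_2\leq C\|u\|_{6/5},\qquad|u(x_1-x_2)|\leq C\|u\|_1S_1^2S_2^2.
\end{equation}
The first is the dual Sobolev inequality. The second (see \cite{EY}) follows from the Cauchy--Schwarz inequality in Fourier space at fixed total momentum $k$, because $\int(1+|\xi|^2)^{-1}(1+|k-\xi|^2)^{-1}\dd\xi$ is bounded in $k$.

\subsection{Truncating the energy}

From now on $\Psi=\Psi_t=e^{-\ui tH}\Psi_0$, where
\begin{equation}\label{eq:truncated}
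\Psi_0\in\mfH^N,\qquad\|\Psi_0\|\leq1,\qquad\Psi_0=\1(H\leq EN)\Psi_0.
\end{equation}
These properties are preserved in time. With $\la X\ra=\la\Psi,X\Psi\ra$, symmetry gives
\begin{equation}\label{eq:energy}
N^{-1}\la H\ra=\|\nabla_1\Psi\|^2+\frac M3\la V_{123}\ra\leq E.
\end{equation}
The reason for the truncation is the following observation.

\begin{lemma}[Regular majorant]\label{lem:majorant}
There is a symmetric function $\Phi\geq|\Psi|$ with $\|S_1\cdots S_5\Phi\|\leq C_E$. In particular,
\begin{equation}\label{eq:pair}
\la u(x_1-x_2)\ra\leq C_E\|u\|_1\qquad\text{for all }u\geq0.
\end{equation}
\end{lemma}

\begin{proof}
As $V\geq0$, Trotter's formula gives $|e^{-sH}F|\leq e^{-sT}|F|$ pointwise for $s\geq0$. Integrating in $s$ against $s^2e^{-sN}$, we get $|(1+H/N)^{-3}F|\leq(1+T/N)^{-3}|F|$. Hence
\begin{equation*}
\Phi=(1+T/N)^{-3}\big|(1+H/N)^3\Psi\big|
\end{equation*}
dominates $|\Psi|$, and $\|(1+T/N)^3\Phi\|\leq(1+E)^3$. Expand $(EN+T)^5=(\sum_iS_i^2)^5$ and keep the terms with five distinct indices. By symmetry, $\|S_1\cdots S_5\Phi\|^2\leq C\la\Phi,(E+T/N)^5\Phi\ra\leq C_E$. The bound \eqref{eq:pair} now follows from \eqref{eq:sobolev}.
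\end{proof}

\subsection{The relative energy}

Define the depletion $\alpha$ and a linear functional $\ell$ on $L^2(\R^3)$ by
\begin{equation*}
\alpha=\|q_1\Psi\|^2,\qquad\ell(u)=\big\la(|qu\ra\la\vp|)_1\big\ra.
\end{equation*}
Then $|\ell(u)|\leq\sqrt\alpha\,\|u\|_2$ and $\ell(\vp)=0$. Put $\kappa=E^{7/8}$ and $h=-\Delta+\frac b2|\vp|^4+c_t$, where $c_t\in\R$ is chosen so that $\la\vp,h\vp\ra=\kappa/2$. Let
\begin{equation}\label{eq:A}
A=\kappa^{-1}(hp+ph)=p+\kappa^{-1}(qhp+phq),\qquad\psi=A\vp=\vp+\kappa^{-1}qh\vp.
\end{equation}
Equivalently, $A=|\psi\ra\la\vp|+|\vp\ra\la\psi-\vp|$. By Appendix~\ref{app}, the function
\begin{equation}\label{eq:g}
g=\sum_{v\in\{\vp,\psi\}}\big(|v|+|\nabla v|+|\Delta v|+|\partial_tv|\big)\quad\text{satisfies}\quad\|g\|_2+\|g\|_\infty\leq C.
\end{equation}
The quantity that we propagate is
\begin{equation}\label{eq:F}
\cF=\big\la H/N-\cE+\kappa(1-A_1)\big\ra=\la H/N-\cE\ra-2\Re\ell(h\vp)+\kappa\alpha.
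\end{equation}
It is the excess energy per particle, minus its part linear in the excitations, plus a multiple of the depletion.

\begin{proposition}[Gr\"onwall estimate]\label{prop:gronwall}
There is $E_0$, depending only on $V$ and $\|\vp_0\|_{H^6}$, such that the following holds for $E\geq E_0$ and all $\Psi_0$ satisfying \eqref{eq:truncated}. There is a real $C^1$ function $\cR$ of time such that, for all $t$,
\begin{equation*}
\alpha\leq\cF+C_Ea,\qquad|\cR|\leq C_Ea,\qquad|\partial_t(\cF+\cR)|\leq C_E(|\cF|+a).
\end{equation*}
\end{proposition}

\subsection{Proof of Theorem~\ref{th:main}}

We may assume that $\eps=\eps_{1,N}+\eps_{2,N}+a$ is finite. Let $L=\kappa(1-A)$ at time $0$. Then $pLp=0$ and $\|L\|\leq E^{7/8}+C$. Fix $E\geq E_0$, depending only on $V$ and $\|\vp_0\|_{H^6}$, so large that $E\geq\cE+\|L\|+2$. Split
\begin{equation*}
\Psi_{N,0}=\Psi_0+\Psi^>,\qquad\Psi_0=\1(H\leq EN)\Psi_{N,0}.
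\end{equation*}

Put $\bar L=N^{-1}\sum_iL_i$. We first check that
\begin{equation}\label{eq:Lbar}
|\la\Psi_{N,0},\bar L\Psi_{N,0}\ra|+\|\bar L\Psi_{N,0}\|^2\leq C_E\eps.
\end{equation}
The expectation equals $\tr L(\gamma^{(1)}_{N,0}-p)$, so it is bounded by $\|L\|\eps_{1,N}$. Likewise $\|q_1\Psi_{N,0}\|^2\leq\eps_{1,N}$. For the norm, write $L=pLq+qL$. The part $pLq$ contributes a vector of squared norm at most $\|L\|^2\eps_{1,N}$. For the other part,
\begin{equation*}
\Big\|N^{-1}\sum_iq_iL_i\Psi_{N,0}\Big\|^2\leq N^{-1}\|L\|^2+|\la L_1q_2\Psi_{N,0},L_2q_1\Psi_{N,0}\ra|\leq\|L\|^2(N^{-1}+\eps_{1,N}).
\end{equation*}
This proves \eqref{eq:Lbar}.

By the spectral theorem, and by inserting $\Psi_0=\Psi_{N,0}-\Psi^>$ and using \eqref{eq:Lbar},
\begin{align*}
\la\Psi_0,(H/N-\cE)\Psi_0\ra&\leq\eps_{2,N}-(E-\cE)\|\Psi^>\|^2,\\
\la\Psi_0,\bar L\Psi_0\ra&\leq C_E\eps+(\|L\|+1)\|\Psi^>\|^2.
\end{align*}
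Adding these gives $\cF(0)+\|\Psi^>\|^2\leq C_E\eps$. Since $\cF(0)\geq-C_Ea$ by Proposition~\ref{prop:gronwall}, both $|\cF(0)|$ and $\|\Psi^>\|^2$ are $O(\eps)$. The same proposition and Gr\"onwall's lemma for $\cF+\cR$ yield $\alpha(t)\leq C_E\eps e^{C_E|t|}$. Finally,
\begin{equation*}
1-\la\vp_t,\gamma^{(1)}_{N,t}\vp_t\ra=\|q_1e^{-\ui tH}\Psi_{N,0}\|^2\leq2\alpha(t)+2\|\Psi^>\|^2,
\end{equation*}
and \eqref{eq:main} follows.\qed

\section{Analysis of fluctuations}\label{sec:fluct}

In this section we prove Proposition~\ref{prop:gronwall}.

\subsection{The truncated scattering solution}

We identify a translation-invariant function $F(x_1,x_2,x_3)$ with a function of $\bx=(x_1-x_2,x_1-x_3)$. Its integrals and norms are taken over $\bx\in\R^6$, while $\nabla$ and $\Delta$ are those of $\R^9$. We also set
\begin{equation*}
\|F\|_{2,1}^2=\int\Big(\int|F(0,y,z)|\dd z\Big)^2\dd y.
\end{equation*}
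Fix $R\geq1$ such that $V$ vanishes for $|\bx|>R$. By Assumption~\ref{ass},
\begin{equation}\label{eq:Vbar}
M\int V_N(x_1,x_2,x_3)\dd x_3\leq C\delta_{Ra}(x_1-x_2).
\end{equation}
Let $\chi=\chi_0(\lambda^{-2}\sum_{i<j\leq3}|x_i-x_j|^2)$, where $0\leq\chi_0\leq1$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Define
\begin{equation*}
w=1-f,\quad w_N=w(\cdot/a),\quad\omega=\chi w_N,\quad f_N=1-\omega,\quad U=2\nabla\chi\cdot\nabla w_N+w_N\Delta\chi.
\end{equation*}
For large $N$ we have $\chi=1$ on the support of $V_N$, and therefore
\begin{equation}\label{eq:scattering}
-\Delta\omega=V_Nf_N-U.
\end{equation}
The functions $\omega$, $U$ and $V_N$ vanish unless all three distances $|x_i-x_j|$ are at most $\lambda$.

\begin{lemma}\label{lem:scattering}
The functions $\omega$ and $U$ are symmetric, $0\leq\omega\leq\min\{1,C(1+|\bx|/a)^{-4}\}$, $|U|\leq C$, and
\begin{equation}\label{eq:norms}
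\begin{aligned}
\|\omega\|_2&\leq Ca^3,&\quad N^2\|\omega\|_{2,1}&\leq C,&\quad N^2\|\omega\|_1&\leq C\lambda^2,\\
\|\nabla\omega\|_2&\leq Ca^2,&N^2\|\nabla\omega\|_{2,1}&\leq Ca^{-1/2},&N^2\|\nabla\omega\|_1&\leq C\lambda.
\end{aligned}
\end{equation}
If $W$ is one of $MV_Nf_N$, $MU$ and $M(|\nabla\omega|^2+V_Nf_N^2)$, and $\|u_i\|_{H^2}\leq C$ for $i=1,2,3$, then
\begin{gather}
\Big\|u_1\int W(\cdot,y,z)u_2(y)u_3(z)\dd y\dd z-\frac b2u_1u_2u_3\Big\|_2\leq C\lambda,\label{eq:delta1}\\
\Big|\int_{\R^9}W\,u_1\otimes u_2\otimes u_3-\frac b2\int_{\R^3}u_1u_2u_3\Big|\leq Ca.\label{eq:delta0}
\end{gather}
\end{lemma}

\begin{proof}
In the variable $\bx$, the operator $-\Delta$ is elliptic with constant coefficients. As in \cite{NRT}, $w$ is the minimiser of the strictly convex functional $\int|\nabla w|^2+V(1-w)^2$ on $\dot H^1(\R^6)$. It is symmetric by uniqueness, and $0\leq w\leq1$ by truncation. Since $-\Delta w=Vf$, it is the convolution of the compactly supported integrable function $Vf$ with a fundamental solution homogeneous of degree $-4$. Thus $w\leq C(1+|\bx|)^{-4}$, and $|\nabla w|\leq C|\bx|^{-5}$ for $|\bx|\geq2R$.

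This gives the pointwise bound on $\omega$, and $|U|\leq Ca^4\lambda^{-6}=C$. The first line of \eqref{eq:norms} follows by integration, using $N^2\int\omega\dd x_3\leq C|x_1-x_2|^{-1}$ for the middle term. Next, $|\nabla\omega|\leq Ca^{-1}m(\bx/a)\1(|\bx|\leq\lambda)$ with $m=|\nabla w|+(1+|\bx|)^{-5}$. The function $m$ is square integrable and decays like $|\bx|^{-5}$. Hence $\|m\|_{2,1}<\infty$ and $\int_{|\bx|\leq r}m\leq Cr$ for $r\geq1$, and the second line follows by scaling.

By \eqref{eq:scattering}, $\int U=\int V_Nf_N=bN^{-2}$ and $\int(|\nabla\omega|^2+V_Nf_N^2)=bN^{-2}-\int\omega U$. So in all three cases $\|W\|_1\leq C$ and $|\int W-b/2|\leq Ca$. Now \eqref{eq:delta1} follows from $\|u_i\|_\infty\leq C$ and $\|u_i(\cdot-y)-u_i\|_2\leq C|y|$. For \eqref{eq:delta0}, expand $(y,z)\mapsto\int u_1(x)u_2(x-y)u_3(x-z)\dd x$ at the origin. Its second derivatives are bounded, so the remainder contributes at most $C\lambda^2\leq Ca$. The linear term contributes nothing, because exchanging $x_1$ and $x_j$ shows that $\int(x_1-x_j)W=0$.
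\end{proof}

\subsection{Three-body kernels and correlations}

Let $\Xi=\int\overline{\vp^{\otimes3}}\,\Psi\dd x_1\dd x_2\dd x_3$. It is a symmetric function of $N-3$ variables, and $0\leq\|\Psi\|^2-\|\Xi\|^2\leq3\alpha$. By the symmetry of $\Psi$, we have $\|X\Xi\|\leq\|X\Psi\|$ whenever $X$ acts on the first two variables of its argument.

For a kernel $K\in L^2(\R^9)$ and a triple $J=\{1,j,k\}$ with $1<j<k$, define
\begin{equation*}
[K]_J=K(x_1,x_j,x_k)\,\Xi(x_{J^c}),\qquad[K]=[K]_{123}.
\end{equation*}
For example, $P\Psi=[\vp^{\otimes3}]$. Introduce the vector-valued contractions
\begin{equation*}
\cC_1K(x,y)=\int K(x,y,z)\overline{\Xi(z,\cdot)}\dd z,\qquad\cC_2K(x)=\int K(x,y,z)\overline{\Xi(y,z,\cdot)}\dd y\dd z.
\end{equation*}
They commute with operators acting on $x$. By Fubini's theorem,
\begin{equation}\label{eq:overlap}
\la[K],[K']_{124}\ra=\la\cC_1K,\cC_1K'\ra,\qquad\la[K],[K']_{145}\ra=\la\cC_2K,\cC_2K'\ra.
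\end{equation}
Suppose that $|K|\leq F$ with $F$ translation invariant, and put $\tilde F(y-z)=\int F(x,y,z)\dd x$. The Cauchy--Schwarz inequality with weight $F$ gives
\begin{equation}\label{eq:contraction}
\|\cC_1K\|\leq\|F\|_{2,1}\|\Xi\|,\qquad\|\cC_2K\|^2\leq\|F\|_1\big\|\tilde F(x_1-x_2)^{1/2}\Xi\big\|^2.
\end{equation}
These two bounds hold for any function in place of $\Xi$. For $\Xi$ and $|\Xi|$, the last expression is at most $C_E\|F\|_1^2$ by \eqref{eq:pair}.

For kernels symmetric in their last two variables, let $\Sigma K=M^{-1}\sum_{J\ni1}[K]_J$. This is the symmetrisation of $[K]$ in $x_2,\dots,x_N$. Sorting the triples by their overlap with $\{1,2,3\}$, we find
\begin{equation}\label{eq:gram}
\la\Sigma K,\Sigma K'\ra=M^{-1}\|\Xi\|^2\la K,K'\ra+c_1\la\cC_1K,\cC_1K'\ra+c_2\la\cC_2K,\cC_2K'\ra,
\end{equation}
with $c_1=2(N-3)/M\leq Ca^2$ and $c_2=\binom{N-3}2/M\leq1$. We write $\nu(K)^2=c_1\|\cC_1K\|^2+c_2\|\cC_2K\|^2$ for the off-diagonal part. Thus
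\begin{equation}\label{eq:nu}
\nu(K)\leq C_E\big(a\|F\|_{2,1}+\|F\|_1\big)\qquad\text{if }|K|\leq F.
\end{equation}

For $v\in\{\vp,\psi\}$, let $G_v=\frac13(v\otimes\vp\otimes\vp+\vp\otimes v\otimes\vp+\vp\otimes\vp\otimes v)$ and
\begin{equation*}
\Omega_v=\Sigma(M\omega G_v)=\sum_{J\ni1}[\omega G_v]_J,\qquad\Omega_v^\sharp=\sum_{J\ni1,\ J\neq\{1,2,3\}}\big|[\omega G_v]_J\big|.
\end{equation*}
One should think of $-\Omega_\vp$ as the part of $q_1\Psi$ produced by three-body scattering.

\begin{lemma}\label{lem:Omega}
For $v\in\{\vp,\psi\}$ we have
\begin{gather}
\|\Omega_v\|=O(a),\qquad\nu\big(S_1(M\omega G_v)\big)=O(\sqrt a),\label{eq:Omega1}\\
3\|\nabla_1\Omega_\vp\|^2=M\|\Xi\|^2\int_{\R^9}|\nabla\omega|^2|\vp^{\otimes3}|^2+O(a),\label{eq:Omega2}\\
3\la\nabla_1\Psi,\nabla_1\Omega_v\ra=M\la\Psi,[(V_Nf_N-U)G_v]\ra+O(a).\label{eq:Omega3}
\end{gather}
\end{lemma}

\begin{proof}
Write $G=G_v$. Each $G'\in\{G,\nabla_1G,\Delta G\}$ is bounded by $Cg^{\otimes3}$. So \eqref{eq:gram}, \eqref{eq:nu} and \eqref{eq:norms} give
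\begin{equation}\label{eq:Omega4}
\|\Sigma(M\omega G')\|=O(a),\qquad\nu(M\omega G')=O(a),\qquad\nu(MG\nabla_1\omega)=O(\sqrt a).
\end{equation}
Since $\nu(S_1K)^2=E\nu(K)^2+\nu(\nabla_1K)^2$, this proves \eqref{eq:Omega1}. It also shows that
\begin{equation*}
\|\nabla_1\Omega_\vp\|^2=M\|\Xi\|^2\|\nabla_1(\omega\vp^{\otimes3})\|^2+O(a).
\end{equation*}
The terms in which the derivative falls on $\vp$ are at most $CN^2(a^5+a^6)\leq Ca$. The symmetry of $\omega$ then gives \eqref{eq:Omega2}.

By symmetry, the left-hand side of \eqref{eq:Omega3} equals $M\la\Psi,[-\Delta(\omega G)]\ra$. By \eqref{eq:scattering},
\begin{equation*}
-\Delta(\omega G)=(V_Nf_N-U)G-2\nabla\cdot(\omega\nabla G)+\omega\Delta G.
\end{equation*}
The last two terms contribute $6\la\nabla_1\Psi,\Sigma(M\omega\nabla_1G)\ra+\la\Psi,\Sigma(M\omega\Delta G)\ra$. This is $O(a)$ by \eqref{eq:energy} and \eqref{eq:Omega4}.
\end{proof}

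\subsection{The renormalised energy}

With $f_N=f_N(x_1,x_2,x_3)$, define
\begin{equation}\label{eq:D}
\cD=\big\|\nabla_1(q_1\Psi+\Omega_\vp)\big\|^2+\frac M3\big\|V_{123}^{1/2}(\Psi-f_NP\Psi)\big\|^2.
\end{equation}
The second square contains the whole of $\Psi$, and not only $q_1q_2q_3\Psi$. For this reason we never have to expand $\la V_{123}\ra$ according to the number of excitations. To keep track of $E$ where it matters, we set $\sigma^2=\cD+E\alpha$ and write
\begin{equation*}
X\approx Y\qquad\text{if}\qquad|X-Y|\leq CE^{-1/4}\sigma^2+C_Ea.
\end{equation*}
In particular $\alpha\approx0$ and $\lambda\sqrt\alpha\approx0$. Proposition~\ref{prop:gronwall} will follow from the next two lemmas.

\begin{lemma}\label{lem:static}
We have $\cF\approx\cD+\kappa\alpha$.
\end{lemma}

\begin{lemma}\label{lem:dynamic}
Let $\Lambda=M\la\Psi,[(V_N-U)G_\psi]\ra$. Then
\begin{align}
\partial_t\cF&=2\kappa\Im\Lambda+O(\sigma^2+a),\label{eq:dF}\\
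\partial_t\la\Psi,\Omega_\psi\ra&=\ui\Lambda+O(\sigma^2+a).\label{eq:dR}
\end{align}
\end{lemma}

Their proofs use the following bounds, which are proved independently in Section~\ref{sec:effective}.

\begin{proposition}[Effective interactions]\label{prop:effective}
For $r\geq a$ we have
\begin{gather}
\big\|\delta_r(x_1-x_2)^{1/2}q_1\Psi\big\|^2\leq CE^{1/2}\cD+C_Ea,\label{eq:2B}\\
M\big\|V_{123}^{1/2}\Omega_\psi^\sharp\big\|^2\leq C_Ea.\label{eq:4B}
\end{gather}
\end{proposition}

Since $\vp$ is bounded, $\|\delta_r(x_1-x_2)^{1/2}p_i\|\leq C$ for $i=1,2$. Writing $q_1q_2=q_1-p_2q_1$ and $1-P=q_1+p_1(1-p_2p_3)$, we deduce from \eqref{eq:2B} that
\begin{equation}\label{eq:2Bbis}
\big\|\delta_r(x_1-x_2)^{1/2}X\Psi\big\|\leq CE^{1/4}\sigma+C_E\sqrt a\qquad\text{for }X\in\{q_1q_2,\,1-P\}.
\end{equation}

\subsection{Linearisation around the condensate}

We first show that the relevant terms with two or three excitations are negligible.

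\begin{lemma}\label{lem:quadratic}
We have $\la q_1\Psi,[K]\ra\approx0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $K=(q_2k)\otimes u$ with $\|u\|_2\leq C$, where either $\|k\|_{L^2(\R^6)}\leq C$, or $|k(x,y)|\leq C\delta_r(x-y)g(y)$ for some $r\geq a$.
\item[(ii)] $K=q_2q_3(MUG_v)$ with $v\in\{\vp,\psi\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K^s$ be the symmetrisation of $K$ in its last two variables. We claim that
\begin{equation}\label{eq:claim}
\|K\|\leq CN,\qquad\|S_1^{-1}K\|\leq CN^{2/3},\qquad\nu(S_1^{-1}K^s)\leq CE^{-1/4}\sigma+C_E\sqrt a.
\end{equation}

In case (i), $\|k\|\leq Ca^{-3/2}$, and $\|S_1^{-1}k\|\leq Ca^{-1/2}$ by \eqref{eq:sobolev} and $\|\delta_r\|_{6/5}=Cr^{-1/2}$. This gives the first two bounds, and also
\begin{equation*}
c_1\|\cC_1S_1^{-1}K^s\|^2\leq c_1\|S_1^{-1}K\|^2\leq Ca.
\end{equation*}
Moreover, $k$ is the kernel of an operator of norm at most $C$. Moving $q$ onto $\Xi$, we get $\|\cC_2K^s\|=\|\cC_2K\|\leq C\|q_1\Xi\|\leq C\sqrt\alpha\leq CE^{-1/2}\sigma$. The third bound follows.

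In case (ii), $K=K^s$ and $|MUG_v|(x,y,z)\leq C\delta_\lambda(x-y)\delta_\lambda(y-z)g(z)$. Hence $\|K\|\leq C\lambda^{-3}$ and, by \eqref{eq:sobolev}, $\|S_1^{-1}K\|\leq C\lambda^{-2}$. We move the projections in the contracted variables onto $\Xi$ and apply \eqref{eq:contraction}:
\begin{equation*}
\|\cC_1K\|\leq C\lambda^{-3/2}\|q_1\Xi\|\leq Ca^{-1}\sqrt\alpha,\qquad\|\cC_2K\|\leq C\big\|\delta_\lambda(x_1-x_2)^{1/2}q_1q_2\Xi\big\|.
\end{equation*}
By \eqref{eq:2Bbis}, $\nu(K)\leq CE^{1/4}\sigma+C_E\sqrt a$. As $\|S^{-1}\|\leq E^{-1/2}$, this proves \eqref{eq:claim}.

Since $q_1\Psi$ is symmetric in $x_2,\dots,x_N$,
\begin{equation*}
\la q_1\Psi,[K]\ra=\big\la S_1(q_1\Psi+\Omega_\vp),\Sigma S_1^{-1}K^s\big\ra-\la\Omega_\vp,\Sigma K^s\ra.
\end{equation*}
Here $\|S_1(q_1\Psi+\Omega_\vp)\|\leq C\sigma+C_Ea$ by \eqref{eq:Omega1}. By \eqref{eq:gram}, \eqref{eq:claim} and \eqref{eq:Omega1},
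\begin{align*}
\|\Sigma S_1^{-1}K^s\|&\leq C\lambda+\nu(S_1^{-1}K^s),\\
|\la\Omega_\vp,\Sigma K^s\ra|&\leq\|\omega\vp^{\otimes3}\|\|K\|+\nu\big(S_1(M\omega\vp^{\otimes3})\big)\nu(S_1^{-1}K^s)\leq Ca+C_E\sqrt a\,\nu(S_1^{-1}K^s).
\end{align*}
Altogether $|\la q_1\Psi,[K]\ra|\leq(C\sigma+C_E\sqrt a)(CE^{-1/4}\sigma+C_E\sqrt a)$, and Young's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:linear}
For $v\in\{\vp,\psi\}$ we have
\begin{align}
M\la\Psi,[UG_v]\ra&\approx\frac b2\Big(\la\vp,|\vp|^4v\ra\|\Psi\|^2+3\ell(|\vp|^4v)\Big),\label{eq:linU}\\
M\big\la(1-P)\Psi,A_3[V_Nf_N\vp^{\otimes3}]\big\ra&\approx\frac b2\Big(\ell\big(A(|\vp|^4\vp)\big)+2\ell\big(|\vp|^2\vp^2\overline\psi\big)\Big).\label{eq:linV}
\end{align}
\end{lemma}

\begin{proof}
Let $K=MUG_v$ or $K=MA_3(V_Nf_N\vp^{\otimes3})$, and insert $1=\prod_{i\leq3}(p_i+q_i)$ in front of $[K]$.

\emph{Two or three factors $q$.} These terms are $\approx0$ by Lemma~\ref{lem:quadratic}. Indeed, the first kernel is symmetric, so only $q_1q_2q_3$ and $q_1q_2p_3$ have to be considered. They fall under (ii), and under (i) with $r=\lambda$. By \eqref{eq:Vbar}, the second kernel is a sum of two products $k\otimes u$ as in (i) with $r=Ra$, which covers $q_1q_2$. For this kernel, $p_2K$ is a sum of two products $u'\otimes\vp\otimes u$ of bounded norm. After exchanging $x_2$ and $x_3$, case (i) with $k=u'\otimes u$ covers $q_1p_2q_3$. The term $p_1q_2q_3$ has the same value by symmetry.

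\emph{One factor $q$.} Let $k_i$ be the partial scalar product of $\vp\otimes\vp$ with $K$ in the two variables other than $x_i$. The term containing only $q_i$ is
\begin{equation*}
\big\la q_1\Psi,(|k_i\ra\la\vp|)_1p_2p_3\Psi\big\ra,
\end{equation*}
which differs from $\ell(k_i)$ by at most $2\alpha\|k_i\|_2$. By \eqref{eq:delta1}, the following identities hold up to errors of $L^2$ norm $C\lambda$. For the first kernel, $k_1=k_2=k_3=\frac b2|\vp|^4v$. For the second, $k_1=k_2=\frac b2|\vp|^2\vp^2\overline\psi$ and $k_3=\frac b2A(|\vp|^4\vp)$. The errors contribute at most $C\lambda\sqrt\alpha\approx0$.

\emph{No factor $q$.} This term occurs only in \eqref{eq:linU}. It equals $\la\vp^{\otimes3},K\ra\|\Xi\|^2$, and we use \eqref{eq:delta0} and $\|\Xi\|^2\approx\|\Psi\|^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:static}}

We expand the two squares in \eqref{eq:D}. Since $\la\nabla_1p_1\Psi,\nabla_1\Omega_\vp\ra=\la-\Delta_1p_1\Psi,\Omega_\vp\ra=O(a)$, the kinetic cross term is given by \eqref{eq:Omega3}. Its part containing $V_Nf_N$ cancels the potential cross term. With \eqref{eq:Omega2}, we are left with
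\begin{multline*}
\cD=\|\nabla_1q_1\Psi\|^2+\frac M3\la V_{123}\ra-\frac{2M}3\Re\la\Psi,[U\vp^{\otimes3}]\ra\\
+\frac M3\|\Xi\|^2\int_{\R^9}\big(|\nabla\omega|^2+V_Nf_N^2\big)|\vp^{\otimes3}|^2+O(a).
\end{multline*}
By \eqref{eq:linU}, the third term is $\approx-\frac b3\|\vp\|_6^6\|\Psi\|^2-b\Re\ell(|\vp|^4\vp)$. By \eqref{eq:delta0}, the fourth is $\approx\frac b6\|\vp\|_6^6\|\Psi\|^2$. The first is
\begin{equation*}
\|\nabla_1q_1\Psi\|^2=\|\nabla_1\Psi\|^2-\|\nabla\vp\|_2^2(\|\Psi\|^2-\alpha)-2\Re\ell(-\Delta\vp).
\end{equation*}
Thus $\cD\approx\la H/N-\cE\ra-2\Re\ell(h\vp)=\cF-\kappa\alpha$.\qed

\subsection{Proof of Lemma~\ref{lem:dynamic}}

Write $G=G_\psi$ and let $B=M|\omega G\ra\la\vp^{\otimes3}|$ act on the first three variables. By \eqref{eq:g} and \eqref{eq:Vbar}, the vectors $A_3\Psi$, $B\Psi$ and $B^*\Psi$ lie in the form domain of $H$. The commutators below can therefore be evaluated term by term as quadratic forms.

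\subsubsection{The one-body observable: proof of \eqref{eq:dF}}

We have $\ui\partial_tp=[h,p]$, so $\kappa(\partial_tA+\ui[h,A])=\dot hp+p\dot h$ with $\dot h=\partial_th$. Differentiating $\la\vp,h\vp\ra=\kappa/2$ gives $p\dot hp=0$. Energy and norm are conserved, so
\begin{equation}\label{eq:dF1}
\partial_t\cF=-\kappa\,\partial_t\la A_3\ra=-2\Re\ell(\dot h\vp)+2\kappa\Im\Big(M\la V_{123}A_3\ra-\frac b2\big\la(|\vp|^4A)_3\big\ra\Big).
\end{equation}
By symmetry, $\la\Psi,V_{123}A_3P\Psi\ra=\la\Psi,[V_NG]\ra$. Hence
\begin{multline*}
M\la V_{123}A_3\ra=\Lambda+M\la\Psi,[UG]\ra+M\big\la A_3[V_Nf_N\vp^{\otimes3}],(1-P)\Psi\big\ra\\
+M\big\la\Psi-f_NP\Psi,V_{123}A_3(1-P)\Psi\big\ra.
\end{multline*}
The last term is $O(\sigma^2+a)$ by the Cauchy--Schwarz inequality and \eqref{eq:D}, because \eqref{eq:Vbar} and \eqref{eq:2Bbis} give
\begin{equation*}
M\big\|V_{123}^{1/2}A_3(1-P)\Psi\big\|^2\leq C\big\|\delta_{Ra}(x_1-x_2)^{1/2}(1-P)\Psi\big\|^2=O(\sigma^2+a).
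\end{equation*}
The two preceding terms are computed in Lemma~\ref{lem:linear}. Inserting $p_3+q_3$ on both sides, we also have
\begin{equation*}
\big\la(|\vp|^4A)_3\big\ra=\la\vp,|\vp|^4\psi\ra\|\Psi\|^2+\ell(|\vp|^4\psi)+\overline{\ell\big(A(|\vp|^4\vp)\big)}+O(\alpha).
\end{equation*}
The bracket in \eqref{eq:dF1} is therefore
\begin{equation*}
\Lambda+b\,\ell(|\vp|^4\psi)+b\,\overline{\ell\big(|\vp|^2\vp^2\overline\psi\big)}+O(\sigma^2+a).
\end{equation*}
By \eqref{eq:GP} and \eqref{eq:A}, $2\kappa\Im(\overline\vp\psi)=\partial_t|\vp|^2$. So the two terms containing $\ell$ have total imaginary part
\begin{equation*}
2b\Re\ell\big(|\vp|^2\Im(\overline\vp\psi)\,\vp\big)=\kappa^{-1}\Re\ell(\dot h\vp).
\end{equation*}
This cancels the first term of \eqref{eq:dF1} and proves \eqref{eq:dF}.

\subsubsection{The three-body observable: proof of \eqref{eq:dR}}

By symmetry, $\la\Psi,\Omega_\psi\ra=\la B\ra$. Let $\cW$ be the sum of the $V_I$ over the at most $3M$ triples $I$ that meet $\{1,2,3\}$, and let $\tilde H=-\Delta_1-\Delta_2-\Delta_3+\cW$. As $H-\tilde H$ commutes with $B$,
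\begin{equation}\label{eq:dB}
\partial_t\la B\ra=\ui\la\Psi,\tilde HB\Psi\ra-\ui\la B^*\Psi,\tilde H\Psi\ra+\la\partial_tB\ra.
\end{equation}

\emph{The last two terms.} Let $\eta(x)=(1+|x|/a)^{-2}\1(|x|\leq\lambda)$. By Lemma~\ref{lem:scattering} and $N\eta\leq|x|^{-2}$,
\begin{equation}\label{eq:eta}
\omega\leq C\eta(x_1-x_2)\eta(x_1-x_3),\qquad N\|\eta\|_1\leq C\lambda,\qquad N\|\eta\|_{6/5}\leq C\lambda^{1/2}.
\end{equation}
With $\Phi$ from Lemma~\ref{lem:majorant}, put
\begin{equation*}
\Upsilon(x_4,\dots,x_N)=N^2\int g(x_1)\eta(x_1-x_2)\eta(x_1-x_3)\,\Phi\dd x_1\dd x_2\dd x_3.
\end{equation*}
Apply the first inequality of \eqref{eq:sobolev} in $x_3$. Then apply the Cauchy--Schwarz inequality and the second inequality of \eqref{eq:sobolev} in $(x_1,x_2)$. This yields
\begin{equation*}
\|S_4S_5\Upsilon\|\leq CN^2\|\eta\|_{6/5}\|\eta\|_1\|S_1\cdots S_5\Phi\|=O(\lambda^{3/2})=O(a).
\end{equation*}
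Since $|G|+|\partial_tG|\leq Cg(x_1)$, we have $|\la\partial_tB\ra|\leq C\|\Upsilon\|=O(a)$, and $B^*\Psi=\vp^{\otimes3}\otimes\Xi'$ with $|\Xi'|\leq C\Upsilon$. In $\la B^*\Psi,\tilde H\Psi\ra$ we let the Laplacians act on $\vp^{\otimes3}$, so they contribute $O(a)$. For each $I$ meeting $\{1,2,3\}$, integrating over $x_1,x_2,x_3$ gives
\begin{equation*}
\|V_I^{1/2}B^*\Psi\|^2\leq CN^{-2}\|S_4S_5\Upsilon\|^2;
\end{equation*}
if $I$ contains only one of $1,2,3$, we use \eqref{eq:Vbar} and \eqref{eq:sobolev} here. Hence $\|\cW^{1/2}B^*\Psi\|=O(a)$, while $\la\cW\ra\leq9E$ by \eqref{eq:energy}. The last two terms of \eqref{eq:dB} are thus $O(a)$.

\emph{The first term.} We have $B\Psi=M[\omega G]$. The Laplacians contribute $3\la\nabla_1\Psi,\nabla_1\Omega_\psi\ra$, and $V_{123}$ contributes $M\la\Psi,[V_N\omega G]\ra$. By \eqref{eq:Omega3} and $f_N+\omega=1$, these add up to $\Lambda+O(a)$.

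For every other triple $I$ in $\cW$, we relabel the variables so that $I$ becomes $\{1,2,3\}$. The total contribution of these triples is then bounded in modulus by
\begin{equation*}
3M\la|\Psi|,V_{123}\Omega_\psi^\sharp\ra\leq3M\la|\Psi-f_NP\Psi|,V_{123}\Omega_\psi^\sharp\ra+3M\la|P\Psi|,V_{123}\Omega_\psi^\sharp\ra.
\end{equation*}
The first summand is $O(\sqrt{\cD a})$ by \eqref{eq:4B}. For the second we use \eqref{eq:overlap} and \eqref{eq:contraction} with $|\Xi|$ in place of $\Xi$. Since $V_{123}$ forces $|x_1-x_2|\leq Ra$, this summand is at most
\begin{equation*}
CN\|MV_N\|_{2,1}\big\|\omega\1(|x_1-x_2|\leq Ra)\big\|_{2,1}+C_EN^2\|MV_N\|_1\|\omega\|_1\leq CNa^{-3/2}a^{9/2}+C_E\lambda^2,
\end{equation*}
where we used \eqref{eq:Vbar} and $\int\omega\dd x_3\leq Ca^3$. This is $O(a)$, which proves \eqref{eq:dR}.\qed

\subsection{Proof of Proposition~\ref{prop:gronwall}}

By Lemma~\ref{lem:static},
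\begin{equation*}
\cF\geq(1-CE^{-1/4})\cD+(E^{7/8}-CE^{3/4})\alpha-C_Ea\geq\tfrac12\cD+\alpha-C_Ea
\end{equation*}
once $E$ is large enough. This is the first claim, and it gives $\sigma^2=O(|\cF|+a)$. Set $\cR=2\kappa\Re\la\Psi,\Omega_\psi\ra$. Then $\cR=O(a)$ by \eqref{eq:Omega1}, and $\partial_t(\cF+\cR)=O(\sigma^2+a)$ by Lemma~\ref{lem:dynamic}.\qed

\section{Estimates on effective interactions}\label{sec:effective}

It remains to prove Proposition~\ref{prop:effective}.

\subsection{Correlations with spectator particles: proof of \eqref{eq:4B}}

Let $m\in\{1,2\}$, let $u\geq0$ be a function on $\R^3$, and let $F$ be a symmetric function of $n-m$ variables with $n\leq N$. Summing over subsets $J\subset\{1,\dots,n\}$, we have
\begin{equation}\label{eq:sum}
\Big\|\sum_{|J|=m}u^{\otimes m}(x_J)F(x_{J^c})\Big\|^2\leq C\big(N\|u\|_2^2+N^2\|u\|_{6/5}^2\big)^m\|S_1\cdots S_mF\|^2.
\end{equation}
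Indeed, there are at most $CN^{m+l}$ pairs $(J,J')$ with $|J\setminus J'|=l$. Each contributes $\|u\|_2^{2(m-l)}\|\int u^{\otimes l}F\dd x_1\cdots\dd x_l\|^2$, and we apply the first inequality of \eqref{eq:sobolev} in $l$ variables.

For the function $\eta$ of \eqref{eq:eta}, the bracket in \eqref{eq:sum} is at most $C\lambda$ if $u=\eta(x_1-\cdot)$, and at most $Ca$ if $u=\eta(x_1-\cdot)^2$. Let $\Theta=\int|\vp|^{\otimes3}\Phi\dd x_1\dd x_2\dd x_3$. Then $|\Xi|\leq\Theta$ and, numbering the arguments of $\Theta$ from $1$, we have $\|S_1\cdots S_4\Theta\|\leq C_E$. For $v\in\{\vp,\psi\}$, $i\in\{2,3\}$ and $j,k\geq4$, the pointwise bound on $\omega$ gives
\begin{equation*}
|\omega G_v|(x_1,x_i,x_k)\leq Cg(x_i)\eta(x_1-x_k)^2,\qquad|\omega G_v|(x_1,x_j,x_k)\leq C\eta(x_1-x_j)\eta(x_1-x_k).
\end{equation*}
We fix $x_1,x_2,x_3$ and apply \eqref{eq:sum} in the other variables, with $m=1$ and $m=2$ respectively. Since $\lambda^2\leq a$, we obtain, uniformly in $x_1$,
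\begin{equation}\label{eq:local}
\|\Omega_v^\sharp(x_1,x_2,x_3,\cdot)\|^2\leq Ca\,\zeta(x_2,x_3),
\end{equation}
where
\begin{equation*}
\zeta(y,z)=g(y)^2\|(S_2\Theta)(z,\cdot)\|^2+g(z)^2\|(S_2\Theta)(y,\cdot)\|^2+\|(S_3S_4\Theta)(y,z,\cdot)\|^2.
\end{equation*}
We have $\int\zeta\leq C_E$, and $\int\delta_{Ra}(y-z)\zeta(y,z)\dd y\dd z\leq C_E$ by \eqref{eq:sobolev}. Multiply \eqref{eq:local} by $MV_{123}$ and integrate first in $x_1$. By \eqref{eq:Vbar}, this proves \eqref{eq:4B}.

Multiplying instead by $\delta_r(x_1-x_2)$ gives $\|\delta_r(x_1-x_2)^{1/2}\Omega_\vp^\sharp\|^2=O(a)$. Moreover, $\|\delta_r(x_1-x_2)^{1/2}[\omega\vp^{\otimes3}]\|^2\leq Ca^3$ because $\int\omega^2\dd x_3\leq Ca^3$. Therefore
\begin{equation}\label{eq:deltaOmega}
\big\|\delta_r(x_1-x_2)^{1/2}\Omega_\vp\big\|^2\leq C_Ea\qquad\text{for all }r>0.
\end{equation}

\subsection{The effective two-body interaction: proof of \eqref{eq:2B}}\label{sec:two-body}

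We measure how crowded a configuration is by
\begin{equation*}
Z=N^{-2}\sum_{j,k=1}^N\theta(x_j-x_k),\qquad\theta(x)=\frac1{a^2+|x|^2}.
\end{equation*}
States satisfying \eqref{eq:truncated} give negligible weight to large values of $Z$.

\begin{lemma}\label{lem:crowded}
With $Z_0=8E+10$, we have $\|\1(Z\geq Z_0)\Psi\|\leq\exp\big(-(N/Z_0)^{1/4}\big)$.
\end{lemma}

\begin{proof}
The diagonal terms of $Z$ add up to $1$, so Hardy's inequality gives $Z\leq1+4H/N$. Put $y_j=\sum_k\theta(x_j-x_k)$. The function $\theta$ is a superposition of Gaussians and hence positive definite. The Cauchy--Schwarz inequality for the associated form gives $y_j^2\leq\theta(0)N^2Z=N^3Z$. As $|\nabla\theta|\leq\theta/a$ and $\sum_jy_j=N^2Z$, the gradient of $Z$ in $\R^{3N}$ satisfies
\begin{equation*}
|\nabla Z|^2\leq4N^{-3}\sum_jy_j^2\leq4N^{1/2}Z^{3/2}.
\end{equation*}
Let $Y=\frac N8\min(Z,Z_0)$, which is bounded and Lipschitz, and let $\tau=Z_0^{-1/4}N^{-3/4}$. For $0\leq s\leq\tau$ we have $s^2|\nabla Y|^2\leq NZ/16$, and thus
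\begin{equation*}
Y+s^2|\nabla Y|^2\leq NZ/4\leq H+N/4.
\end{equation*}
Consequently, $F_s=e^{sY}e^{(\tau-s)H}\Psi$ obeys
\begin{equation*}
\tfrac12\partial_s\|F_s\|^2=\big\la F_s,(Y+s^2|\nabla Y|^2-H)F_s\big\ra\leq\tfrac N4\|F_s\|^2.
\end{equation*}
By \eqref{eq:truncated}, $\|F_0\|\leq e^{\tau NE}$, so $\|e^{\tau Y}\Psi\|\leq e^{\tau N(E+1/4)}$. The claim follows because $Y=N(E+5/4)$ on $\{Z\geq Z_0\}$.
\end{proof}

Now freeze $x_2,\dots,x_N$. Let $Z'\leq Z$ be the part of $Z$ with $j,k\geq2$, and set
\begin{equation*}
\rho(x)=\frac1{N-1}\sum_{j\geq2}\delta_r(x-x_j).
\end{equation*}
For $r\geq a$ we have $\delta_r*\delta_r*|\cdot|^{-2}\leq C\theta$. Hence the Hilbert--Schmidt norm of the Birman--Schwinger operator satisfies
\begin{equation*}
\big\|\rho^{1/2}(-\Delta)^{-1}\rho^{1/2}\big\|_{\mathrm{HS}}^2=\frac1{16\pi^2}\iint\frac{\rho(x)\rho(y)}{|x-y|^2}\dd x\dd y\leq CZ'.
\end{equation*}
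It follows that $\rho\leq C\sqrt{Z'}\,(-\Delta)$ on $L^2(\R^3)$. We apply this in the variable $x_1$ to $F=\1(Z'<Z_0)(q_1\Psi+\Omega_\vp)$. Since $F$ is symmetric in $x_2,\dots,x_N$ and $Z'$ does not depend on $x_1$,
\begin{equation*}
\big\|\delta_r(x_1-x_2)^{1/2}F\big\|^2=\la F,\rho(x_1)F\ra\leq C\sqrt{Z_0}\,\|\nabla_1F\|^2\leq CE^{1/2}\cD.
\end{equation*}
Finally, decompose
\begin{equation*}
q_1\Psi=F-\1(Z'<Z_0)\Omega_\vp+q_1\1(Z'\geq Z_0)\Psi.
\end{equation*}
The second term is controlled by \eqref{eq:deltaOmega}. For the third, we use $\delta_r\leq a^{-3}$ and Lemma~\ref{lem:crowded}, which gives $a^{-3}\|\1(Z\geq Z_0)\Psi\|^2\leq C_Ea$. This proves \eqref{eq:2B} and completes the proof of Proposition~\ref{prop:effective}.\qed

\appendix

\section{Regularity of the Gross--Pitaevskii solution}\label{app}

We use the following result of Colliander, Keel, Staffilani, Takaoka and Tao \cite[Theorem 1.1 and Corollary 1.2]{CKSTT}.

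\begin{proposition}
For $u_0\in H^6(\R^3)$, the equation $\ui\partial_tu=-\Delta u+|u|^4u$ has a unique solution $u\in C(\R;H^6)$ with $u(0)=u_0$. It conserves mass and energy, and $\sup_t\|u(t)\|_{H^6}$ is bounded in terms of $\|u_0\|_{H^6}$.
\end{proposition}

If $b>0$, multiplication by $(b/2)^{1/4}$ and by a time-dependent phase turns \eqref{eq:GP} into this equation. If $b=0$, the evolution is free. In both cases $\sup_t\|\vp_t\|_{H^6}\leq C$. Since $H^4$ and $H^2$ are algebras, \eqref{eq:GP} shows that $\vp$ and $qh\vp$ are bounded in $H^4$, and that they are continuously differentiable in $H^2$ with bounded derivatives. These bounds do not depend on $E$, because $qh\vp$ does not involve $c_t$. As $\kappa\geq1$ and $H^2\subset L^\infty$, the estimate \eqref{eq:g} follows.

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

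\bibitem{BOS} N. Benedikter, G. de Oliveira and B. Schlein, Quantitative derivation of the Gross--Pitaevskii equation, \emph{Comm. Pure Appl. Math.} 68 (2015).

\bibitem{BK} C. Brennecke and W. Kroschinsky, Derivation of the Gross--Pitaevskii dynamics through renormalized excitation number operators, arXiv:2407.10650.

\bibitem{BS} C. Brennecke and B. Schlein, Gross--Pitaevskii dynamics for Bose--Einstein condensates, \emph{Anal. PDE} 12 (2019).

\bibitem{BFS} B. Brietzke, S. Fournais and J. P. Solovej, A simple 2nd order lower bound to the energy of dilute Bose gases, \emph{Comm. Math. Phys.} 376 (2020).

\bibitem{Brooks1} M. Brooks, Diagonalizing Bose gases in the Gross--Pitaevskii regime and beyond, \emph{Comm. Math. Phys.} 406 (2025).

\bibitem{Brooks2} M. Brooks, Second order energy expansion of Bose gases with three-body interactions, arXiv:2406.19886.

\bibitem{CP} T. Chen and N. Pavlovi\'c, The quintic NLS as the mean field limit of a Boson gas with three-body interactions, \emph{J. Funct. Anal.} 260 (2011).

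\bibitem{CH} X. Chen and J. Holmer, The derivation of the $\mathbb T^3$ energy-critical NLS from quantum many-body dynamics, \emph{Invent. Math.} 217 (2019).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$, \emph{Ann. of Math.} 167 (2008), 767--865.

\bibitem{Davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{ESY} L. Erd\H{o}s, B. Schlein and H.-T. Yau, Derivation of the Gross--Pitaevskii equation for the dynamics of Bose--Einstein condensate, \emph{Ann. of Math.} 172 (2010).

\bibitem{EY} L. Erd\H{o}s and H.-T. Yau, Derivation of the nonlinear Schr\"odinger equation from a many body Coulomb system, \emph{Adv. Theor. Math. Phys.} 5 (2001).

\bibitem{LT} J. Lee and A. Triay, Gross--Pitaevskii dynamics for almost-bosonic anyons, arXiv:2612.16663.

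\bibitem{LS} E. H. Lieb and R. Seiringer, Derivation of the Gross--Pitaevskii equation for rotating Bose gases, \emph{Comm. Math. Phys.} 264 (2006).

\bibitem{NRT} P. T. Nam, J. Ricaud and A. Triay, The condensation of a trapped dilute Bose gas with three-body interactions, \emph{Probab. Math. Phys.} 4 (2023).

\bibitem{NS} P. T. Nam and R. Salzmann, Derivation of 3D energy-critical nonlinear Schr\"odinger equation and Bogoliubov excitations for Bose gases, \emph{Comm. Math. Phys.} 375 (2020).

\bibitem{Pickl11} P. Pickl, A simple derivation of mean field limits for quantum systems, \emph{Lett. Math. Phys.} 97 (2011).

\bibitem{Pickl15} P. Pickl, Derivation of the time dependent Gross--Pitaevskii equation with external fields, \emph{Rev. Math. Phys.} 27 (2015).

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

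\bibitem{TV} A. Triay and F. L. A. Visconti, Derivation of the 3D quintic Gross--Pitaevskii equation, arXiv:2602.06481.

\bibitem{TV2} A. Triay and F. L. A. Visconti, Stability of attractive 3D Bose gases with repulsive three-body interactions, arXiv:2610.37565.

\end{thebibliography}

\end{document}
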